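\documentclass[10pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\title{Spectral Independence without Expanders and the Hardcore Model without Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anari, Liu and Oveis Gharan bounded the spectral gap of the Glauber dynamics for any spectrally independent distribution. We give a short, self-contained proof of their theorem, with the same bound. It is an induction on the number of elements, together with one observation: on linear functions, the sum of the one-coordinate conditional expectations acts as the identity plus the influence matrix.

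We also reprove their application, polynomial-time mixing for the hardcore model up to the uniqueness threshold. Here we take an extremal induced subgraph and apply the AM--GM inequality once. This gives the optimal bound on the total influence of a vertex, with no self-avoiding walk tree, potential function or calculus.
\end{abstract}

\section{Introduction}
Let $\mu$ be a probability distribution on subsets of $[n]=\{1,\dots,n\}$, and let $X\in\{0,1\}^n$ be the indicator vector of a sample. We abbreviate the events $X_i=1$ and $X_i=0$ to $i$ and $\overline{i}$, and call $i$ \emph{frozen} if $X_i$ is almost surely constant. The next two definitions are due to Anari, Liu and Oveis Gharan \cite{ALO20}.

\begin{definition}[Pairwise Influence Matrix]
The matrix $\Psi_\mu\in\R^{n\times n}$ has zero diagonal and off-diagonal entries
\[
\Psi_\mu(i,j)=\Pr[j\mid i]-\Pr[j\mid\overline{i}].
\]
The row of a frozen element is taken to be zero.
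\end{definition}

\begin{definition}[Spectral Independence]
The distribution $\mu$ is \emph{$(\eta_0,\dots,\eta_{n-2})$-spectrally independent} if the following holds for each $0\le k\le n-2$. Whenever we condition on values of $k$ coordinates that have positive probability, the law $\nu$ of the other $n-k$ coordinates satisfies $\lambda_{\max}(\Psi_\nu)\le\eta_k$.
\end{definition}

The entries of $\Psi_\nu$ lie in $[-1,1]$ and its trace is zero, so as in \cite{ALO20} we always take $0\le\eta_k\le n-k-1$.

A step of the \emph{Glauber dynamics} picks $j\in[n]$ uniformly and resamples $X_j$ given the other coordinates $X_{-j}$. Its transition operator is $Pf=\frac1n\sum_j\E[f\mid X_{-j}]$. With $\langle f,g\rangle=\E[fg]$, we have
\[
\langle f,(I-P)f\rangle=\frac1n\,\mathcal{E}(f),\qquad\text{where}\qquad \mathcal{E}(f)=\sum_{j=1}^n\E\Var(f\mid X_{-j}).
\]
The \emph{spectral gap} is the minimum of $\frac1n\mathcal{E}(f)/\Var f$ over nonconstant $f$. Our goal is a simple proof of the main theorem of \cite{ALO20}.

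\begin{theorem}[Main; {\cite[Theorem 1.3]{ALO20}}]\label{thm:main}
If $\mu$ is $(\eta_0,\dots,\eta_{n-2})$-spectrally independent, then the spectral gap of its Glauber dynamics is at least
\[
\frac1n\prod_{k=0}^{n-2}\left(1-\frac{\eta_k}{n-k-1}\right).
\]
\end{theorem}

\subsection{Connections to Conditional Expectations}
The influence matrix enters only through the following inequality, which limits how much variance single coordinates can explain.

\begin{lemma}\label{lem:one}
If $\eta\ge0$ and $\lambda_{\max}(\Psi_\mu)\le\eta$, then every function $f$ satisfies
\[
\sum_{i=1}^n\Var\E[f\mid X_i]\le(1+\eta)\Var f.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $n$ that $\mathcal{E}(f)$ is at least $\Var f$ times the product in the statement. For $n=1$ the product is empty and $\mathcal{E}(f)=\Var f$.

Let $n\ge2$ and $\gamma=\prod_{k=1}^{n-2}\bigl(1-\frac{\eta_k}{n-k-1}\bigr)\ge0$. Given $X_i$, the other $n-1$ coordinates are $(\eta_1,\dots,\eta_{n-2})$-spectrally independent. Applying the induction hypothesis to them and averaging over $X_i$ gives
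\[
\sum_{j\ne i}\E\Var(f\mid X_{-j})\ \ge\ \gamma\,\E\Var(f\mid X_i)\ =\ \gamma\bigl(\Var f-\Var\E[f\mid X_i]\bigr).
\]
Summing over $i$ and using Lemma~\ref{lem:one}, we get $(n-1)\,\mathcal{E}(f)\ge\gamma\,(n-1-\eta_0)\Var f$. Now divide by $n-1$.
\end{proof}

The proof of Lemma~\ref{lem:one} is equally short, and is given in Section~\ref{sec:eigen}.

\subsection{Application to the Hardcore Distribution}
The hardcore distribution of a graph $G=(V,E)$ with fugacity $\lambda>0$ gives each independent set $S$ probability proportional to $\lambda^{|S|}$. Throughout, $G$ has $n$ vertices and maximum degree at most $\Delta$, where $\Delta\ge3$, and
\[
d=\Delta-1,\qquad \lambda_c(\Delta)=\frac{d^d}{(d-1)^{d+1}},\qquad \lambda=(1-\delta)\lambda_c(\Delta),\qquad 0<\delta<1.
\]
Here $\lambda_c(\Delta)$ is the uniqueness threshold. Since $(1+\frac1{d-1})^d\le4$, we have $\lambda\le\frac4{d-1}\le4$.

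\begin{theorem}\label{thm:hardcore}
The hardcore distribution is $(\eta_0,\dots,\eta_{n-2})$-spectrally independent with
\[
\eta_k=\min\left\{\frac6\delta,\ \frac{\lambda}{1+\lambda}(n-k-1)\right\}.
\]
\end{theorem}

This is \cite[Theorem 1.8]{ALO20}, with $6/\delta$ in place of $\exp(O(1/\delta))$.

\begin{corollary}\label{cor:mixing}
The Glauber dynamics for the hardcore distribution $\mu$ has spectral gap at least $n^{-1-30/\delta}$. Started from $S$, it is within $\epsilon$ of $\mu$ in $\ell_1$ distance at all times $t\ge n^{1+30/\delta}\log\frac1{\epsilon\mu(S)}$.
\end{corollary}

As $\mu(\emptyset)\ge5^{-n}$, the time needed from the empty set is polynomial in $n$, uniformly in $\Delta$. The standard reduction from counting to sampling \cite{JVV86} then gives the FPRAS of \cite{ALO20} for the partition function.

\subsection{Related Works}
The original proof of Theorem~\ref{thm:main} encodes $\mu$ as a simplicial complex, computes the spectra of its local walks, and applies the local-to-global theorem of Alev and Lau \cite{AL20}, which sharpens \cite{KO18}. Blanca et al.\ \cite{BCCPSV22} recast local-to-global arguments in the language of spin systems. They pointed out the resemblance to the recursive method of Carlen, Carvalho and Loss \cite{CCL03} and Caputo \cite{Cap04}. Chen and Eldan \cite{CE22} derived Theorem~\ref{thm:main} from a localization scheme, and theirs is the simplest earlier proof that we know. See \cite{CSV} for an exposition of the area, and \cite{Hay26} for a recent derivation of the Alev--Lau bound from the law of total variance. The short Bochner-type proofs of \cite{CL26} concern a different hypothesis, on links of codimension two.

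For the hardcore model, \cite{ALO20} combined the self-avoiding walk tree of Weitz \cite{Wei06} with the potential function of \cite{LLY13}. With the same two tools, Chen, Liu and Vigoda \cite{CLV20} obtained the bound $O(1/\delta)$. It was refined in \cite{CCYZ24}, and Chen and Jiang \cite{CJ26} found the optimal bound on the total influence of a vertex.

\subsection{Relation to Existing Proofs}
Our proof of Theorem~\ref{thm:main} shortens a known line of argument, and the inequalities in it are not new. Inducting on the number of coordinates, and studying the sum of the one-coordinate projections, is the method of \cite{CCL03}. Lemma~\ref{lem:one} is equivalent to the one-step variance estimate of \cite{CE22}. That paper builds a measure-valued martingale, writes its steps as linear tilts, applies Cauchy--Schwarz against the correlation matrix, and relates this matrix to $\Psi_\mu$. We need none of these steps, because the eigenvalue equation for the sum of projections is already the eigenvalue equation for $I+\Psi_\mu$.

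The saving is larger for Theorem~\ref{thm:hardcore}. The closest proof is that of \cite{CJ26}, to which we owe the idea of expanding a supremum through two levels of the recursion and applying AM--GM. That proof takes two results from \cite{CLV20}: the reduction to self-avoiding walk trees, and the finiteness of the supremum over all trees, which rests on the potential method. It then solves an optimization problem by calculus. We use Weitz's telescoping product directly on the induced subgraphs of $G$. There are finitely many of these, so a maximizer exists and neither result is needed. A different choice of terms in AM--GM replaces the optimization and gives the same optimal constant.

\subsection{Proof Overview}
For $U\subseteq V$, let $\Psi_U$ be the influence matrix of the hardcore distribution on the induced subgraph $G[U]$. For $v\in U$, let
\[
s(U,v)=\sum_{u\in U}|\Psi_U(v,u)|
\]
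be the total influence of $v$. Besides Lemma~\ref{lem:one}, the only estimate we need is the following.

\begin{theorem}\label{thm:total}
For all $v\in U\subseteq V$, we have $s(U,v)\le\frac{2\Delta}{(\Delta-2)\delta}\le\frac6\delta$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hardcore}]
After we condition on $k$ vertices, the neighbors of the occupied ones are frozen. The rest follow the hardcore distribution on some $G[U]$ with $|U|\le n-k$. The influence matrix is therefore $\Psi_U$ padded with zeros, and its absolute row sums are at most $6/\delta$. They are also at most $\frac\lambda{1+\lambda}(n-k-1)$, since each off-diagonal entry is a difference of two hardcore marginals, and these lie in $[0,\frac\lambda{1+\lambda}]$. No eigenvalue exceeds the largest absolute row sum.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mixing}]
Put $m=n-k-1$. As $\eta_k/m\le\frac\lambda{1+\lambda}\le\frac45$, Bernoulli's inequality gives
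\[
\left(1-\frac{\eta_k}m\right)^{-1}\le1+\frac{5\eta_k}m\le1+\frac{30}{\delta m}\le\left(\frac{m+1}m\right)^{30/\delta}.
\]
The product of the right-hand sides over $m=1,\dots,n-1$ is $n^{30/\delta}$. Apply Theorem~\ref{thm:main}, and then the standard bound in Theorem~\ref{thm:DS}.
\end{proof}

\subsection{Structure of the Paper}
Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:eigen} proves Lemma~\ref{lem:one}, which completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:total} proves Theorem~\ref{thm:total}. No proof depends on the remarks.

\section{Preliminaries}\label{sec:prelim}
\subsection{Markov Chains}
All functions are real-valued and defined on the support of $\mu$. Conditional expectations are orthogonal projections for $\langle\cdot,\cdot\rangle$, so the Glauber operator $P$ is self-adjoint and positive semidefinite. We use the following fact only to convert a spectral gap into a mixing time.

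\begin{theorem}[\cite{DS91}]\label{thm:DS}
Let $P$ be a finite Markov chain that is reversible with respect to $\mu$, with nonnegative eigenvalues and spectral gap at least $g>0$. Then $\|P^t(S,\cdot)-\mu\|_1\le e^{-gt}/\sqrt{\mu(S)}$ for every state $S$.
\end{theorem}

\subsection{Vertex Deletion in the Hardcore Model}\label{sec:deletion}
For $U\subseteq V$, let $Z_U$ be the sum of $\lambda^{|S|}$ over the independent sets $S$ of $G[U]$. Let $m_U\in\R^V$ be the vector of occupation probabilities in $G[U]$. We extend $m_U$ and the rows of $\Psi_U$ by zero outside $U$.

Given a pair $(U,v)$ with $v\in U$, list the neighbors of $v$ in $U$ as $v_1,\dots,v_r$. Delete first $v$ and then these neighbors, one at a time:
\[
U_0=U\setminus\{v\},\qquad U_i=U_{i-1}\setminus\{v_i\},\qquad p=m_U(v),\qquad p_i=m_{U_{i-1}}(v_i).
\]
Since $1-p_i=Z_{U_i}/Z_{U_{i-1}}$, we obtain Weitz's product formula \cite{Wei06}:
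\begin{equation}\label{eq:odds}
\frac p{1-p}=\lambda\,\frac{Z_{U_r}}{Z_{U_0}}=\lambda\prod_{i=1}^r(1-p_i).
\end{equation}
In particular, $0<p\le\frac\lambda{1+\lambda}$.

\section{The Influence Matrix as a Sum of Projections}\label{sec:eigen}
Let $Y_i=X_i-\Pr[i]$. A mean-zero function of the bit $X_i$ is a multiple of $Y_i$. If $i$ is not frozen, the coefficient is the function's value at $1$ minus its value at $0$. Hence
\begin{equation}\label{eq:regress}
\E[Y_j\mid X_i]=\Psi_\mu(i,j)\,Y_i\qquad\text{for all }j\ne i,
\end{equation}
where both sides vanish if $i$ is frozen.

\begin{proof}[Proof of Lemma~\ref{lem:one}]
We may assume $\E f=0$. On mean-zero functions, the operator $Qf=\sum_i\E[f\mid X_i]$ is self-adjoint, and $\langle f,Qf\rangle=\sum_i\Var\E[f\mid X_i]$. So it suffices to show that each positive eigenvalue $\theta$ of $Q$ is at most $1+\eta$.

Let $Qf=\theta f$ with $f\ne0$, and write $\E[f\mid X_i]=a_iY_i$, taking $a_i=0$ if $i$ is frozen. Then $\theta f=\sum_ja_jY_j$, so $a\neq0$. Conditioning this equation on $X_i$ and using \eqref{eq:regress} gives
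\[
\theta a_iY_i=\bigl(a_i+(\Psi_\mu a)_i\bigr)Y_i .
\]
If $i$ is not frozen we cancel $Y_i$, and if $i$ is frozen both coefficients are zero. Thus $\Psi_\mu a=(\theta-1)a$, and so $\theta-1\le\eta$.
\end{proof}

\begin{remark}
Identity \eqref{eq:regress} also gives the local spectral expansion proved in \cite[Theorem 1.5]{ALO20}. The local walk moves from a feasible pair $(i,x)$ to $(j,X_j)$, where $j\ne i$ is uniform and $X$ is drawn given $X_i=x$. Write a function on pairs as $(i,x)\mapsto b_i+a_i(x-\Pr[i])$, with $a_i=0$ for frozen $i$. By \eqref{eq:regress}, the walk acts by
\[
b\mapsto\frac{(J-I)b}{n-1},\qquad a\mapsto\frac{\Psi_\mu a}{n-1},
\]
where $J$ is the all-ones matrix. Its spectrum therefore consists of $1$, of $-\frac1{n-1}$ with multiplicity $n-1$, and of the eigenvalues of $\frac1{n-1}\Psi_\mu$ on the unfrozen coordinates.
\end{remark}

\section{Bounding the Total Influence: An Extremal Subgraph}\label{sec:total}
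In this section we prove Theorem~\ref{thm:total}. We use the following companion to \eqref{eq:odds}, in the notation of Section~\ref{sec:deletion}.

\begin{lemma}[Influence Recursion]\label{lem:rec}
For every pair $(U,v)$,
\[
s(U,v)\le\sum_{i=1}^rp_i\bigl(1+s(U_{i-1},v_i)\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
Call a pair $(U,v)$ \emph{light} if $v$ has at most $d$ neighbors in $U$. Define
\[
D=\max_{(U,v)\text{ light}}\ m_U(v)\bigl(1+s(U,v)\bigr)>0,\qquad M=1+dD.
\]
For any pair $(U,v)$, each pair $(U_{i-1},v_i)$ is light, because $v_i$ has lost its neighbor $v$. Lemma~\ref{lem:rec} thus gives $s(U,v)\le rD$. It follows that $s\le\Delta D$ on all pairs, and that $1+s\le M$ on light pairs. It remains to bound $D$.

Let $(U,v)$ attain the maximum, and set $p_i=0$ for $r<i\le d$. By Lemma~\ref{lem:rec} again, $D\le p\,(1+M\sum_ip_i)$. Subtract $pD$ from both sides, divide by $1-p$, and use \eqref{eq:odds}:
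\[
D\le\lambda\Bigl(1-D+M\sum_{i=1}^dp_i\Bigr)\prod_{i=1}^d(1-p_i).
\]
The first factor in parentheses is positive, since $D>0$. This factor and the $d$ numbers $M(1-p_i)$ have sum $1-D+dM=(d+1)(1+(d-1)D)$. So the AM--GM inequality yields
\begin{equation}\label{eq:key}
DM^d\le\lambda\bigl(1+(d-1)D\bigr)^{d+1}.
\end{equation}
In terms of $y=1/(1+(d-1)D)\in(0,1)$, this reads
\[
\lambda\ \ge\ (Dy)(My)^d\ =\ \frac{1-y}{d-1}\left(\frac{d-y}{d-1}\right)^d\ =\ \lambda_c(\Delta)\,(1-y)\left(1-\frac yd\right)^d\ \ge\ \lambda_c(\Delta)\,(1-2y),
\]
where the last step is Bernoulli's inequality. Hence $\delta\le2y\le\frac2{(d-1)D}$, and so $\Delta D\le\frac{2\Delta}{(\Delta-2)\delta}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rec}]
Given that $v$ is unoccupied, a hardcore sample from $G[U]$ is a sample from $G[U_0]$. Given that $v$ is occupied, it is $v$ together with a sample from $G[U_r]$. With $e_v$ the unit vector at $v$, this means
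\[
\Psi_U(v,\cdot)=m_{U_r}-m_{U_0},\qquad m_U=(1-p)\,m_{U_0}+p\,(e_v+m_{U_r}).
\]
Therefore $m_U-m_{U\setminus\{v\}}=p\,(e_v+\Psi_U(v,\cdot))$, a vector of $\ell_1$ norm $p\,(1+s(U,v))$. Applying this formula to each pair $(U_{i-1},v_i)$, we get
\[
s(U,v)=\|m_{U_0}-m_{U_r}\|_1\le\sum_{i=1}^r\|m_{U_{i-1}}-m_{U_i}\|_1=\sum_{i=1}^rp_i\bigl(1+s(U_{i-1},v_i)\bigr).\qedhere
\]
\end{proof}

\begin{remark}[The optimal constant]
With $x=D/M$, inequality \eqref{eq:key} says $x\le\lambda(1-x)^{d+1}$. So $x\le\hat x$, where $\hat x\in(0,1/d)$ solves $\hat x=\lambda(1-\hat x)^{d+1}$. Since $D=x/(1-dx)$, we obtain
\[
s(U,v)\le\frac{\Delta\hat x}{1-d\hat x}.
\]
After adding $1$ for the diagonal, this is the bound of \cite{CJ26}, who show that it is approached by truncations of the $\Delta$-regular tree.
\end{remark}

\begin{remark}[Influence on a vertex]
The column sums bounded in \cite[Theorem 1.13]{ALO20} are also $O(1/\delta)$. Indeed, $\Psi_V(u,v)\Var X_u=\Psi_V(v,u)\Var X_v$ for $u\ne v$, as both sides equal the covariance. By \eqref{eq:odds}, the odds $R=p/(1-p)$ of every vertex lie in $[\lambda(1+\lambda)^{-\Delta},\lambda]$. The variances $R/(1+R)^2$ therefore differ by a factor of at most $(1+\lambda)^\Delta\le e^{12}$.
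\end{remark}

\section{Conclusion and Open Problems}
The spectral gap bound of \cite{ALO20} follows from the identity \eqref{eq:regress} and an induction, and its application to the hardcore model follows from the single inequality \eqref{eq:key}. As in \cite{ALO20}, the exponent in our mixing time depends on $\delta$. The optimal bound $O_\delta(n\log n)$ is known through entropy methods \cite{CLV21,CE22,CFYZ22}, and we do not recover it. We leave open whether it has a comparably short proof, and whether the extremal argument of Section~\ref{sec:total} extends to all antiferromagnetic two-state spin systems.

\end{document}
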